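\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[section]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HMM}{\mathcal{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Arikan}{Ar{\i}kan}
\newcommand{\Sasoglu}{\c{S}a\c{s}o\u{g}lu}

\title{A Short Proof of Algorithmic Polarization\\ for Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami, Nakkiran and Sudan showed that a known hidden Markov source can be compressed linearly and efficiently, at lengths polynomial in its mixing time and in the inverse of the gap to entropy. Their proof builds on the general theory of strong polarization. We give a short proof from first principles, for every prime field and every mixing matrix. In place of that theory we use one potential function, whose average shrinks by a constant factor in each polarization step. This controls the rate and the decoding error together. The code itself is found by running the decoder on samples and counting its mistakes.
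\end{abstract}

\section{Introduction}

We consider the task of compressing the output of a hidden Markov source by a linear map. The task is equivalent to designing a linear code for the channel that adds this output to the transmitted word, a standard model of bursty noise. The goal is to compress $n$ symbols to within $\eps n$ of their entropy, with fast algorithms, as soon as $n$ is polynomial in $1/\eps$ and in the mixing time of the source.

For memoryless sources the goal is met by \Arikan's polar codes~\cite{Ari09,Ari10}. Polynomial bounds on their length were proved in the binary case by Guruswami and Xia~\cite{GX15} and by Hassani, Alishahi and Urbanke~\cite{HAU14}. They were extended to prime alphabets by Guruswami and Velingker~\cite{GV15}, and to all mixing matrices by B{\l}asiok et al.~\cite{BGNRS,BGS}. For sources with memory, \Sasoglu\ and Tal~\cite{ST16} proved polarization in the limit. Guruswami, Nakkiran and Sudan~\cite{GNS} then obtained polynomial lengths by a reduction to the memoryless case, and Bian and Madhukara~\cite{BM23} sped up their decompressor.

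The reduction in~\cite{GNS} is short, but it rests on two substantial arguments. The first is the polarization theorem of~\cite{BGNRS,BGS}, which is imported. Its proof establishes variance in the middle of the entropy range and suction at each end, passes to the tensor square of the matrix, and applies a local-to-global theorem for martingales. The second is the preprocessing algorithm, which quantizes distributions over posterior distributions and tracks the resulting error in a transportation metric.

\paragraph{Our Results.}
We prove the compression theorem of~\cite{GNS} and its channel coding consequence without either argument. All the polarization we need follows from one inequality, Lemma~\ref{lem:potential}, and is proved in Sections~\ref{sec:step} and~\ref{sec:polar}. The analysis of preprocessing is one application of Hoeffding's inequality. The only results we use without proof are textbook facts about entropy and probability.

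The potential function in Lemma~\ref{lem:potential} is, to our knowledge, new. Most of the other ingredients are known, and we credit them in Section~\ref{sec:overview}.

\section{Definitions and Main Results}

\subsection{Notation and Definitions}

Throughout, $q$ is prime and $H$ denotes entropy to base $q$. For a matrix $Z$, we write $Z^j$ for column $j$ and $Z^{>g}$ for the columns after the $g$th. Hidden constants depend only on $q$ and on the size $k$ of the matrix $M$ below. As is implicit in~\cite{GNS}, arithmetic on probabilities has unit cost, and explicitly given distributions can be sampled.

\begin{definition}
A \emph{Markov source} $\HMM$ consists of an irreducible aperiodic Markov chain $X_0,X_1,\dots$ on $[\ell]$, together with a distribution $Q_x$ on $\F_q$ for each state $x$. The chain has transition matrix $\Pi$, stationary distribution $\pi$, and an arbitrary initial distribution. Given the states, the outputs $Z_1,Z_2,\dots$ are independent with $Z_i\sim Q_{X_i}$. The law of the first $n$ outputs is $\HMM_n$. The source has \emph{mixing time} $\tau$ if, for every $h\ge 1$ and every starting state, the law of $X_h$ is within $e^{-h/\tau}$ of $\pi$ in total variation.
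\end{definition}

\begin{definition}
A matrix $M\in\F_q^{k\times k}$ is \emph{mixing} if it is invertible and cannot be made lower triangular by permuting its columns.
\end{definition}

We take $\eps\le 1$, since otherwise one can store the input. We also take $\tau\ge1$. Some such normalization is implicit in~\cite{GNS}, as a memoryless source would otherwise qualify for every $\tau>0$.

Besides the chain rule and the Jensen and Cauchy--Schwarz inequalities, we use the following facts.
\begin{itemize}
\item (Pinsker) In natural units, $\KL(\nu\|\nu')\ge\frac12\|\nu-\nu'\|_1^2\ge\frac12\|\nu-\nu'\|_2^2$.
\item (Fano) If $Y$ takes at most $q^n$ values and equals a function of $Z$ except with probability $\eta$, then $H(Y\mid Z)\le 1+\eta n$.
\item (Hoeffding) The frequency of an event in $R$ independent trials differs from its probability by more than $\delta$ with probability at most $2e^{-2R\delta^2}$.
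\item (Coupling) Two distributions at total variation distance $\eta$ can be sampled jointly so that the samples differ with probability $\eta$.
\end{itemize}

\subsection{Main Theorems}

\begin{theorem}\label{thm:main}
For every prime $q$ and mixing matrix $M\in\F_q^{k\times k}$ there are three algorithms and a polynomial $p$ with the following properties. Let $\HMM$ be a Markov source with $\ell$ states and mixing time $\tau$, let $n=k^{2t}$, and let $Z\sim\HMM_n$.
\begin{enumerate}
\item \textsc{Preprocess}$(\HMM,t)$ is randomized, takes time $\poly(n,\ell)$, and produces auxiliary information $S$.
\item \textsc{Compress}$(Z;S)$ takes time $O(n\log n)$, and is linear in $Z$ for every $S$.
\item \textsc{Decompress}$(\HMM,S;\cdot)$ takes time $O(n\ell^2+n\log n)$.
\end{enumerate}
If $n>p(\tau/\eps)$, then with probability at least $1-e^{-n}$ over $S$, the compressed string has at most $H(Z)+\eps n$ symbols and
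\[
\Pr_Z\bigl[\textsc{Decompress}(\HMM,S;\textsc{Compress}(Z;S))\ne Z\bigr]\le 4/n^2 .
\]
\end{theorem}

This is the main theorem of~\cite{GNS}, with their decompression time $O(n^{3/2}\ell^2+n\log n)$ improved as in~\cite{BM23}. For fixed $k$, the running times are also polynomial in $q$. None of the algorithms needs to know $\eps$ or $\tau$.

\begin{theorem}\label{thm:channel}
Under the same hypotheses, and with the same preprocessing, the following holds with probability at least $1-e^{-n}$ over $S$. There are a linear encoder $\textsc{Enc}:\F_q^r\to\F_q^n$ with $r\ge n-H(Z)-\eps n$ and a decoder $\textsc{Dec}$ such that, for every message $x$,
\[
\Pr_Z[\textsc{Dec}(\textsc{Enc}(x)+Z)\ne x]\le 4/n^2 .
\]
Given $S$, encoding takes time $O(n\log n)$ and decoding takes time $O(n\ell^2+n\log n)$.
\end{theorem}

\section{Overview of the proof}\label{sec:overview}

\noindent\textbf{Removing the memory.}
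We use the construction of~\cite{GNS}. The source is written into a square matrix row by row, and the polar transform is applied to each column. Once a few columns are set aside, the rows are nearly independent. Each remaining column is then a memoryless source, with the earlier columns as side information. Interleaving with successive decoding was used earlier for channels with memory in~\cite{LC07,SPS07}.

\medskip\noindent\textbf{One polarization step.}
We follow two parameters of a symbol with side information: its entropy deficiency $D$ and its Bhattacharyya parameter $\beta$ (see~\cite{Ari09,STA09}). One step preserves the average of $D$. In one output it lowers $D$ by a relative amount $\Omega(\beta^2)$, and in one output it squares $\beta$, up to a constant factor.

The bound on $\beta$ is the partial distance bound of~\cite{KSU10,MT14}. The bound on $D$ reduces to a sum of two symbols, as in~\cite{KSU10,BGNRS}, and then uses strong concavity of entropy and cyclic shifts, as in~\cite{Sas10,GV15}. Guruswami and Velingker prove an entropy gain of $\Omega(D(1-D))$ by a long case analysis. We need only a gain of $\Omega(D\beta^2)$. Here $D$ comes from one summand and $\beta$ from the other, so the bound averages directly over independent side information.

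\medskip\noindent\textbf{The potential.}
Square-root potentials are standard in this subject~\cite{GX15,GV15,BGNRS}. They give a rough form of polarization, which is then sharpened by a further argument; see also~\cite{MHU16,Wang21}. We use instead
\[
\Phi=\lambda\bigl(\sqrt D-D\bigr)+\frac{D}{\ln(eq/\beta)}
\]
with a large constant $\lambda$. When $\beta$ is bounded away from $0$, the first term drops by strict concavity. When $\beta$ is small, the second term dominates, and squaring $\beta$ roughly halves it. So the average of $\Phi$ decays geometrically with the number of steps. A reliability requirement $\beta\le\delta$ then costs only a factor of about $\ln(1/\delta)$ in the gap to entropy, and no second stage is needed.

\medskip\noindent\textbf{Choosing the stored positions.}
The target error is inverse polynomial, so the decoder's error probability at each position can be measured by simulation. Monte Carlo construction of polar codes goes back to \Arikan~\cite{Ari09}.

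\medskip\noindent\textbf{Organization.}
Section~\ref{sec:construct} gives the compressor and decompressor. Section~\ref{sec:analysis} analyzes them for a well-chosen set of stored positions, and Section~\ref{sec:pre} finds such a set. Section~\ref{sec:proofs} deduces the main theorems.

\section{Construction}\label{sec:construct}

Let $m=k^t$, so that $n=m^2$, and put $g=\lceil\sqrt m\,\rceil$ and $P_m=M^{\otimes t}$. We regard $Z$ as an $m\times m$ matrix, filled row by row.

We will use the following form of the identity $P_m=M\otimes P_{m/k}$. Write $A\in\F_q^m$ and $U=P_mA$ row by row as $k\times(m/k)$ arrays, and let $V=MA$ be the array obtained by applying $M$ to each column of $A$. Then the rows satisfy
\begin{equation}\label{eq:rec}
U_a=P_{m/k}V_a\qquad(a\in[k]).
\end{equation}
In particular, the rows $U_{<a}$ and the rows $V_{<a}$ determine each other. This recursion evaluates $P_m$ and $P_m^{-1}$ in time $O(m\log m)$.

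\subsection{Compression Algorithm}

The auxiliary information is a set $S\subseteq[m]\times[m]$ that contains the first $g$ columns. Preprocessing also supplies $\pi$, which we omit from the notation. Define
\[
\textsc{Compress}(Z;S)=(P_mZ)_S .
\]
That is, we transform every column and keep the entries in $S$. This is a linear map, computed in time $O(n\log n)$.

\subsection{Decompression Algorithm}

We first recall \Arikan's successive cancellation procedure~\cite{Ari09}. In all our algorithms, a conditional law given an event of probability zero is taken to be uniform.

\begin{lemma}\label{lem:sc}
Let $A\in\F_q^m$ have independent coordinates with given laws, and let $U=P_mA$. There is a procedure, taking total time $O(m\log m)$, that for $i=1,\dots,m$ reports the law of $U_i$ given $U_{<i}=u_{<i}$ and then receives a value $u_i$. At the end it returns $P_m^{-1}u$. The reports are correct as long as the values received have positive probability.
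\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Otherwise, use the arrays of~\eqref{eq:rec}. The columns of $V$ are independent. So, given the rows $V_{<a}$, the entries of $V_a$ are independent, and the law of each is found in time $O(1)$ by enumerating $\F_q^k$. For $a=1,\dots,k$, call the procedure recursively on these laws. By~\eqref{eq:rec}, this call makes the required reports for row $U_a$ and returns the value of $V_a$. Finally, return $M^{-1}V$. The time satisfies $T(m)=kT(m/k)+O(m)$.
\end{proof}

The decompressor uses an idealized model of $Z^{>g}$. Let $Y$ be a random matrix with $m$ independent rows and with columns indexed by $g<j\le m$. Each row consists of $m-g$ outputs of the source started from $X_0\sim\pi$. The following subroutine guesses the entries of $P_mY$ one at a time.

\begin{algorithm}[H]
\caption{\textsc{Predict}}
\begin{algorithmic}[1]
\For{$j=g+1,\dots,m$}
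  \State For each row $i$, find the law of $Y_{ij}$ given that the earlier entries of the row are $y_{i,g+1},\dots,y_{i,j-1}$.
  \State Start the procedure of Lemma~\ref{lem:sc} on these $m$ laws.
  \For{$i=1,\dots,m$}
    \State Guess a most likely symbol under the reported law, breaking ties by a fixed rule.
    \State Receive a value $u_{ij}$ and pass it to the procedure.
  \EndFor
  \State Set $y^j=P_m^{-1}u^j$.
\EndFor
\end{algorithmic}
\end{algorithm}

Line 2 is the forward algorithm for hidden Markov models, with its state kept between columns as in~\cite{BM23}. Each row keeps the conditional law $\sigma$ of its current hidden state, initially $\pi$. The law of its next symbol is $\sum_x(\sigma\Pi)(x)\,Q_x$. Once that symbol is known to be $a$, the new $\sigma(x)$ is proportional to $(\sigma\Pi)(x)\,Q_x(a)$. This costs $O(\ell^2)$ per symbol, so \textsc{Predict} takes time $O(n\ell^2+n\log n)$.

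\textsc{Decompress} reads the first $g$ columns of a matrix $u$ from the compressed string, and obtains the others by running \textsc{Predict}. At a position in $S$ it supplies the stored value, and at any other position it supplies the guess just made. It outputs $P_m^{-1}u$.

For a matrix $y$, let $\mathcal E(y)$ be the set of positions at which \textsc{Predict} guesses wrongly when it is supplied with the true entries of $P_my$. By induction over the positions,
\begin{equation}\label{eq:correct}
\mathcal E(Z^{>g})\subseteq S\quad\Longrightarrow\quad\textsc{Decompress}\text{ recovers }Z .
\end{equation}

\section{Analysis}\label{sec:analysis}

For $j>g$, let $e_{ij}=\Pr[(i,j)\in\mathcal E(Y)]$. The following notion plays the role of the nice sets of~\cite{GNS}.

\begin{definition}
A set $S$ containing the first $g$ columns is \emph{accurate} if, for $j>g$, we have $e_{ij}>n^{-3}$ when $(i,j)\in S$ and $e_{ij}\le 3n^{-3}$ when $(i,j)\notin S$.
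\end{definition}

\begin{theorem}\label{thm:analysis}
There are $C\ge1$ and $\gamma>0$, depending only on $q$ and $k$, with the following property. If $n\ge(8\tau)^8$ and $S$ is accurate, then $|S|\le H(Z)+Cn^{1-\gamma}$, and decompression fails with probability at most $4/n^2$.
\end{theorem}

The next two subsections concern only memoryless sources. We return to $\HMM$ in Section~\ref{sec:markov}.

\subsection{One Polarization Step}\label{sec:step}

A \emph{pair} $W=(A;B)$ consists of a random symbol $A\in\F_q$ and side information $B$ with finitely many values. If $w$ is their joint law, define
\[
D(W)=1-H(A\mid B),\qquad
\beta(W)=\sum_b\sum_{a\ne a'}\sqrt{w(a,b)\,w(a',b)} ,
\]
where the inner sum is over ordered pairs. Then $0\le D\le1$ and $0\le\beta\le q-1$. Let $\err(W)$ be the error probability of the best guess for $A$ given $B$. We have
\begin{equation}\label{eq:basic}
1-D(W)\le2\beta(W),\qquad \err(W)\le\beta(W).
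\end{equation}
All three parameters are averages, over $B$, of their values for the conditional law of $A$. So it suffices to check~\eqref{eq:basic} when $B$ is constant and $A$ has some law $\nu$. Jensen's inequality gives $H(A)\ln q\le2\ln\sum_a\sqrt{\nu(a)}=\ln(1+\beta)\le\beta$, and $\ln q>1/2$. If $a^*$ is a most likely symbol, then $\err=\sum_{a\ne a^*}\nu(a)\le\sum_{a\ne a^*}\sqrt{\nu(a)\nu(a^*)}\le\beta$.

The next lemma is the only place where we need $q$ to be prime. Put $c=1/(4q^5)$.

\begin{lemma}\label{lem:sum}
If the pairs $(A;B)$ and $(A';B')$ are independent, then
\[
D(A+A';B,B')\le\bigl(1-c\,\beta(A';B')^2\bigr)\,D(A;B).
\]
\end{lemma}

\begin{proof}
First suppose that $B$ and $B'$ are constant. Let $\nu$, $\nu'$ and $\nu_a$ be the laws of $A$, $A'$ and $A+a$. The law of $A+A'$ is $\bar\nu=\sum_a\nu'(a)\nu_a$. Write $\|\cdot\|$ for the Euclidean norm. By Pinsker's inequality,
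\begin{align*}
\bigl(D(A)-D(A+A')\bigr)\ln q
&=\sum_a\nu'(a)\,\KL(\nu_a\|\bar\nu)\\
&\ge\frac12\sum_a\nu'(a)\|\nu_a-\bar\nu\|^2
=\frac14\sum_{a\ne a'}\nu'(a)\nu'(a')\|\nu_a-\nu_{a'}\|^2 .
\end{align*}
Fix $a\ne a'$. Every shift of $\nu$ is reached by fewer than $q$ shifts by $a-a'$, each of which moves the distribution by $\|\nu_a-\nu_{a'}\|$. The uniform law is the average of all the shifts, so $\|\nu-\unif\|\le q\|\nu_a-\nu_{a'}\|$. Using $\ln x\le x-1$, we get
\[
D(A)\ln q=\KL(\nu\|\unif)\le q\|\nu-\unif\|^2\le q^3\|\nu_a-\nu_{a'}\|^2 .
\]
Also $\sum_{a\ne a'}\nu'(a)\nu'(a')\ge\beta(A')^2/q^2$ by Cauchy--Schwarz. Together these give $D(A)-D(A+A')\ge c\,\beta(A')^2D(A)$.

In general, apply this bound conditionally on $(B,B')$ and average. The two factors in the bound are independent, and the average of $\beta^2$ is at least the square of the average of $\beta$.
\end{proof}

Take $k$ independent copies $(A_s;B_s)$ of a pair $W$, and let $U=MA$. The \emph{children} of $W$ are the pairs
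\[
W_i=(U_i;\,U_{<i},B_1,\dots,B_k)\qquad(i\in[k]).
\]
We abbreviate $D=D(W)$ and $D_i=D(W_i)$, and likewise for other parameters. The symbol $\E$ denotes the average over $i\in[k]$.

\begin{lemma}\label{lem:step}
For every pair $W$:
\begin{enumerate}
\item[(a)] $\E D_i=D$;
\item[(b)] $D_i\le(1-c\beta^2)D$ for some $i$;
\item[(c)] $\beta_i\le q^k\beta$ for every $i$, and $\beta_i\le q^k\beta^2$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the chain rule, since $M$ is invertible.

Let $\first(s)$ be the first row in which column $s$ of $M$ is nonzero. If $\first:[k]\to[k]$ were a bijection, sorting the columns by it would make $M$ lower triangular. So it takes some value twice and misses some value. These two values will give (b) and (c), respectively.

For (b), let $\first(s)=\first(s')=i$ with $s\ne s'$. Then $U_{<i}$ is a function of the symbols other than $A_s$ and $A_{s'}$. Revealing all those symbols can only increase $D_i$, so
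\[
D_i\le D(M_{is}A_s+M_{is'}A_{s'};\,B_s,B_{s'}).
\]
Both coefficients are nonzero, and nonzero scaling changes neither $D$ nor $\beta$. Lemma~\ref{lem:sum} now gives (b).

For (c), let $z(a)=\sum_{x,b}\sqrt{w(x,b)\,w(x+a,b)}$. Then $z(a)\le1$ by Cauchy--Schwarz, and $z(a)\le\beta$ when $a\ne0$. Let $\Delta_i$ be the set of $d\in\F_q^k$ for which the first nonzero entry of $Md$ is in position $i$. Each probability in the definition of $\beta_i$ is a sum over the vectors $x$ with a given value of $(Mx)_{\le i}$. Expand the products of these sums and use subadditivity of the square root. The resulting terms are indexed by vectors $x,x'$ with $x'-x\in\Delta_i$, so
\[
\beta_i\le\sum_{d\in\Delta_i}\ \sum_{x,b}\ \prod_{s=1}^k\sqrt{w(x_s,b_s)\,w(x_s+d_s,b_s)}
=\sum_{d\in\Delta_i}\prod_{s=1}^k z(d_s).
\]
There are at most $q^k$ products on the right. Each is at most $\beta$, because $d\ne0$. A vector whose only nonzero coordinate is $s$ lies in $\Delta_{\first(s)}$. So if $i$ is missed by $\first$, every $d\in\Delta_i$ has at least two nonzero coordinates, and each product is at most $\beta^2$.
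\end{proof}

\subsection{Polarization}\label{sec:polar}

Let $L=\ln(eq/\beta)\ge1$, with $1/L=0$ when $\beta=0$. For a constant $\lambda>0$, define
\[
\Phi(W)=\lambda\bigl(\sqrt D-D\bigr)+D/L .
\]
Both terms are nonnegative, and $\Phi\le(\lambda+1)\sqrt D$.

\begin{lemma}\label{lem:potential}
There are $\lambda>0$ and $\rho\in(0,1)$, depending only on $q$ and $k$, such that $\E\,\Phi_i\le\rho\,\Phi$ for every pair $W$.
\end{lemma}

\begin{proof}
If $D=0$ or $\beta=0$, both sides vanish by Lemma~\ref{lem:step} and~\eqref{eq:basic}. So assume $D,\beta>0$.

Put $\kappa=\ln(eq^{k+1})$. By Lemma~\ref{lem:step}(c), every child has $L_i\ge L-\kappa$, and some child has $L_i\ge2(L-\kappa)$. As $\beta\to0$, we have $L\to\infty$, $\beta L\to0$, and $D\ge1-2\beta\to1$. We can therefore fix $\beta_0>0$, depending only on $q$ and $k$, such that $\beta\le\beta_0$ implies
\begin{equation}\label{eq:small}
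L>\kappa,\qquad
\frac{1-\frac1{2k}}{L-\kappa}\le\Bigl(1-\frac1{4k}\Bigr)\frac DL,\qquad
2\beta\le\frac DL .
\end{equation}
Set $\lambda=16k/(c^2\beta_0^4)$ and $\rho=1-1/(4k(\lambda+1))$.

\smallskip\noindent\emph{Case 1: $\beta\le\beta_0$.}
The first term of $\Phi$ does not increase on average, by concavity and Lemma~\ref{lem:step}(a). For the second term,
\[
\E\frac{D_i}{L_i}\le\E\frac1{L_i}\le\frac{1-\frac1{2k}}{L-\kappa}\le\Bigl(1-\frac1{4k}\Bigr)\frac DL .
\]
Thus $\Phi-\E\Phi_i\ge D/(4kL)$. Moreover $\sqrt D-D\le1-D\le2\beta\le D/L$, by~\eqref{eq:basic} and~\eqref{eq:small}. Hence $\Phi\le(\lambda+1)D/L$, and $\E\Phi_i\le\rho\Phi$ follows.

\smallskip\noindent\emph{Case 2: $\beta>\beta_0$.}
By Lemma~\ref{lem:step}(b), some child has $\sqrt D-\sqrt{D_i}\ge\frac12c\beta_0^2\sqrt D$. Since $\E D_i=D$,
\[
\sqrt D-\E\sqrt{D_i}=\frac{\E\bigl(\sqrt D-\sqrt{D_i}\bigr)^2}{2\sqrt D}\ge\frac{c^2\beta_0^4}{8k}\sqrt D=\frac{2\sqrt D}{\lambda}.
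\]
So the first term of $\Phi$ drops on average by at least $2\sqrt D$. The second term averages at most $\E D_i=D\le\sqrt D$ over the children. Thus $\Phi-\E\Phi_i\ge\sqrt D\ge\Phi/(\lambda+1)$, and again $\E\Phi_i\le\rho\Phi$.
\end{proof}

Now take $m=k^t$ independent copies $(A_s;B_s)$ of $W$, let $U=P_mA$, and define
\[
W_{m,i}=(U_i;\,U_{<i},B_1,\dots,B_m)\qquad(i\in[m]).
\]
Up to relabeling the side information, these pairs are the $m$ descendants of $W$ in generation $t$. To see this, fix a row $a$ in~\eqref{eq:rec}. Attach to each entry of $V_a$ the entries of $V$ above it and the $k$ variables $B_s$ of its column. This gives $m/k$ independent copies of the child $W_a$. By~\eqref{eq:rec}, the pairs belonging to row $U_a$ are then the pairs $(W_a)_{m/k,i}$, and the claim follows by induction on $t$.

\begin{theorem}\label{thm:polar}
Let $\mu=\log_k(1/\rho)>0$. For every pair $W=(A;B)$, every $m=k^t$ and every $\delta\in(0,1)$,
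\[
\bigl|\{i:\beta(W_{m,i})>\delta\}\bigr|\le m\,H(A\mid B)+(\lambda+1)\,m^{1-\mu}\ln(eq/\delta).
\]
\end{theorem}

\begin{proof}
Iterating Lemmas~\ref{lem:step}(a) and~\ref{lem:potential} gives
\[
\sum_i\bigl(1-D(W_{m,i})\bigr)=m\,H(A\mid B),\qquad
\sum_i\Phi(W_{m,i})\le m\rho^t\,\Phi(W)\le(\lambda+1)m^{1-\mu}.
\]
Any pair with $\beta>\delta$ has $D\le\Phi L\le\Phi\ln(eq/\delta)$, and so satisfies $1\le(1-D)+\Phi\ln(eq/\delta)$. Sum this inequality over the indices being counted.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:analysis}}\label{sec:markov}

\noindent\emph{Comparing $Z$ with $Y$.}
Condition on everything generated before row $i$ of $Z$. After $g$ more steps, the hidden state is within $e^{-g/\tau}$ of $\pi$, and the rest of the row is generated from this state. So, given the earlier rows, row $i$ of $Z^{>g}$ is within $e^{-g/\tau}$ of a row of $Y$ in total variation. Coupling the rows one after another gives a joint distribution of $Z$ and $Y$ with
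\begin{equation}\label{eq:couple}
\Pr[Z^{>g}\ne Y]\le m\,e^{-g/\tau}\le m^{-4}=n^{-2}.
\end{equation}
Here we used $m^{1/4}\ge8\tau$, which gives $g/\tau\ge8m^{1/4}\ge5\ln m$. By Fano's inequality,
\begin{equation}\label{eq:fano}
H(Y)\le H(Z)+H(Y\mid Z)\le H(Z)+2 .
\end{equation}

\smallskip\noindent\emph{The error probability.}
By~\eqref{eq:correct}, \eqref{eq:couple} and the accuracy of $S$, decompression fails with probability at most
\[
\Pr[Z^{>g}\ne Y]+\sum_{(i,j)\notin S}e_{ij}\le n^{-2}+n\cdot3n^{-3}=4/n^2 .
\]

\smallskip\noindent\emph{The length.}
For $j>g$, let $W^j=(Y_{1j};\,Y_{1,g+1},\dots,Y_{1,j-1})$. The rows of $Y$ provide $m$ independent copies of this pair. When it is supplied with the true entries of $P_mY$, \textsc{Predict} therefore makes the best guess for the pair $W^j_{m,i}$ at position $(i,j)$. By~\eqref{eq:basic},
\[
e_{ij}=\err(W^j_{m,i})\le\beta(W^j_{m,i}).
\]
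So every $(i,j)\in S$ with $j>g$ has $\beta(W^j_{m,i})>n^{-3}$. Apply Theorem~\ref{thm:polar} to each $W^j$ with $\delta=n^{-3}$, and sum over $j$. The entropy terms add up to $H(Y)$ by the chain rule, so
\[
|S|\le gm+H(Y)+(\lambda+1)\,n^{1-\mu/2}\ln(eqn^3).
\]
Since $gm\le2n^{3/4}$, inequality~\eqref{eq:fano} gives $|S|\le H(Z)+Cn^{1-\gamma}$ with $\gamma=\min(1,\mu)/4$ and a suitable constant $C\ge1$. \qed

\section{Preprocessing}\label{sec:pre}

\begin{algorithm}[H]
\caption{\textsc{Preprocess}}
\begin{algorithmic}[1]
\State Compute $\pi$ by solving $\pi\Pi=\pi$ and $\sum_x\pi(x)=1$.
\State Draw $n^7$ independent samples $y$ of $Y$, and compute each $\mathcal E(y)$ by running \textsc{Predict}.
\State Let $S$ consist of the first $g$ columns, together with every position that lies in $\mathcal E(y)$ for more than a $2n^{-3}$ fraction of the samples.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:pre}
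\textsc{Preprocess} takes time $\poly(n,\ell)$, and its output is accurate with probability at least $1-e^{-n}$.
\end{theorem}

\begin{proof}
The running time is $O(\ell^3+n^8\ell^2+n^8\log n)$. The set $S$ is accurate whenever every observed frequency is within $n^{-3}$ of the corresponding $e_{ij}$. By Hoeffding's inequality and a union bound, this fails with probability at most $2ne^{-2n}\le e^{-n}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:channel}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Linearity and the running times were established in Sections~\ref{sec:construct} and~\ref{sec:pre}. Take
\[
p(x)=(8x)^8+(Cx)^{\lceil1/\gamma\rceil}.
\]
Since $\tau\ge1\ge\eps$, the hypothesis $n>p(\tau/\eps)$ gives $n\ge(8\tau)^8$ and $Cn^{1-\gamma}\le\eps n$. By Theorem~\ref{thm:pre}, the set $S$ is accurate with probability at least $1-e^{-n}$. In that event, Theorem~\ref{thm:analysis} gives both the length bound and the error bound.
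\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channel}]
Let $r=n-|S|$. Given $x\in\F_q^r$, form the $m\times m$ matrix $v$ that is zero on $S$ and holds $x$ in the other positions. Set $\textsc{Enc}(x)=P_m^{-1}v$. The received word $R=\textsc{Enc}(x)+Z$ satisfies $(P_mR)_S=(P_mZ)_S$. The decoder decompresses this string to obtain $\hat Z$, and outputs the entries of $P_m(R-\hat Z)$ outside $S$. These equal $x$ whenever $\hat Z=Z$. The rate, error and time bounds now follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
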